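\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\A{\mathcal A}
\newcommand\Mag{\mathcal M}
\newcommand\fa{\mathfrak a}
\newcommand\gr{\operatorname{gr}}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\ser[1]{\ZZ\langle\!\langle #1\rangle\!\rangle}

\title{Vassiliev invariants for surface braids without combing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Gonz\'alez-Meneses and Paris on
braids in a closed oriented surface of positive genus: integral Vassiliev
invariants distinguish them, and there is a universal invariant over $\ZZ$
with values in labeled chord diagrams. Both results are read off from
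conjugation in free groups of infinite rank.
\end{abstract}

\section{Definitions and statements}

\subsection{Introduction}

Artin braids are distinguished by their Vassiliev invariants
(\cite{BN1}, \cite{Ko}), and they admit a universal invariant with integer
coefficients (\cite{Pa}, \cite{MW}). Gonz\'alez-Meneses and Paris \cite{GP}
extended both facts to braids on surfaces. Our aim is to prove their results,
in full, by a simpler method.

The proof in \cite{GP} concerns the group $K_n$ of pure braids whose strings
are null-homotopic. This group is combed, that is, split as an iterated
semi-direct product of free groups. A lemma of Papadima describes the powers
of its augmentation ideal, its graded Lie algebra is computed from relations
among surface braids and the Falk--Randell theorem, and Quillen's theorem
leads back to the group ring. Cohen, Kohno and Xicot\'encatl \cite{CKX}
obtain the same Lie algebra geometrically, from split fibrations of orbit
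configuration spaces. These are the closest works known to us.

We need no splitting, no Lie algebra, and no braid relations beyond Artin's.
We let $K_n$ act by conjugation on certain free groups. Their rank is
infinite, so any given computation leaves some generator unused, and the
action on this spare generator records everything we want to know. It detects
a non-trivial braid, and it detects a non-trivial combination of chord
diagrams.

Several ingredients are borrowed. The reduction to $K_n$ and the spanning set
of ordered monomials are those of \cite{GP} (see \cite{BN2} for ordered
monomials in the disc). The orbit configuration space, and the removal of
labels by conjugation, appear in \cite{CKX}. Our invariants are analogues of
Milnor's, whose finite type property is due to Bar-Natan \cite{BN1} and Lin
\cite{Lin}. Centralizers in the graded Lie algebra of $K_n$ are studied in
\cite{CCP}. The criterion behind Lemma~\ref{free}(1) is standard (see
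\cite{DS}), and so is the Leibniz rule of Lemma~\ref{leibniz}. All that we
need of this is proved below.

\subsection{Braids and the Vassiliev filtration}

Let $M$ be a closed oriented surface of genus $g\geq1$, and write
$\pi=\pi_1(M)$. Let $\Conf_n(M)$ be the space of $n$-tuples of distinct points
of $M$. The {\em braid group} $B=B_n(M)$ is the fundamental group of
$\Conf_n(M)/\Sigma_n$, based at points $P_1,\dots,P_n$ of a disc $D\subset M$.
We denote by $\sigma_1,\dots,\sigma_{n-1}$ the usual counterclockwise half
twists in $D$. All our statements are trivial for $n=1$, so we assume
$n\geq2$.

A {\em singular braid} may have finitely many transverse double points. It
defines an element of $\ZZ[B]$ once each double point is replaced by the
positive crossing minus the negative one. The singular braids with $d$ double
points span an ideal $V_d$, and $\ZZ[B]=V_0\supset V_1\supset\cdots$ is the
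{\em Vassiliev filtration}. We put
$\gr_V\ZZ[B]=\bigoplus_{d\geq0}V_d/V_{d+1}$. A map from $B$ to an abelian
group is a {\em Vassiliev invariant of type $d$} if its linear extension is
zero on $V_{d+1}$.

\subsection{Labeled chord diagrams}

Let $S$ be the set of symbols $t_{i,j,\gamma}=t_{j,i,\gamma^{-1}}$, where
$i\neq j$ lie in $\{1,\dots,n\}$ and $\gamma\in\pi$. The algebra $\A_n$ of
{\em labeled chord diagrams} is the graded $\ZZ$-algebra generated by $S$ in
degree one, subject to
\begin{equation}\label{rel}
[t_{i,j,\gamma},\,t_{k,l,\delta}]=0,\qquad
[t_{i,j,\gamma},\,t_{j,k,\delta}+t_{i,k,\gamma\delta}]=0,
\end{equation}
where different letters stand for different indices. Its completion with
respect to the degree is $\widehat\A_n$. The group
$H=\pi^n\rtimes\Sigma_n$ acts on $S$ by
\begin{equation}\label{act}
(\mu_1,\dots,\mu_n)\cdot t_{i,j,\gamma}=t_{i,j,\mu_i\gamma\mu_j^{-1}},
\qquad s\cdot t_{i,j,\gamma}=t_{s(i),s(j),\gamma}\quad(s\in\Sigma_n),
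\end{equation}
and permutes the relations (\ref{rel}). The algebra $\A_n\rtimes\ZZ[H]$ is
$\A_n\otimes\ZZ[H]$ with the product
$(a\otimes h)(a'\otimes h')=a\,(h\cdot a')\otimes hh'$. One defines
$\widehat\A_n\rtimes\ZZ[H]$ likewise, and filters it by the degree.

\subsection{Statements}

The following are Theorems 1.1, 1.2 and 1.3 of \cite{GP}.

\begin{theorem}\label{T1}
Any two distinct elements of $B_n(M)$ are distinguished by a Vassiliev
invariant with values in $\ZZ$.
\end{theorem}

\begin{theorem}\label{T2}
The Vassiliev filtration has the following properties.
\begin{enumerate}
\item $\bigcap_{d\geq0}V_d=\{0\}$.
\item Each $V_d/V_{d+1}$ is a free $\ZZ$-module.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
There is a filtered $\ZZ$-linear map
$u:\ZZ[B]\to\widehat\A_n\rtimes\ZZ[H]$ for which
$\gr u:\gr_V\ZZ[B]\to\A_n\rtimes\ZZ[H]$ is an isomorphism of graded
$\ZZ$-algebras.
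\end{theorem}

The map $u$ is universal in the usual sense.

\begin{corollary}
An invariant of type $N$ is equal to $\lambda\circ u$ for a unique linear map
$\lambda$ vanishing in degrees greater than $N$.
\end{corollary}

\begin{proof}
The map
$\ZZ[B]/V_{N+1}\to(\widehat\A_n/\widehat\A_n^{(>N)})\otimes\ZZ[H]$ induced by
$u$ is bijective, because both filtrations are finite and $\gr u$ is
bijective.
\end{proof}

Besides elementary topology and the uniformization of $M$, we use three
classical facts.
\begin{itemize}
\item[(A)] (General position.) Remove from a simply connected complex manifold
a locally finite family of closed, connected, smooth complex hypersurfaces.
The complement is connected, its fundamental group is generated by meridians,
and the meridians of each hypersurface form a conjugacy class. Here a
{\em meridian} of a hypersurface is the oriented boundary of a small
transverse complex disc which misses the other hypersurfaces, joined to the
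base point by a path in the complement.
\item[(B)] (Fadell--Neuwirth \cite{FN}.) Forgetting the last point is a fiber
bundle $\Conf_i(M)\to\Conf_{i-1}(M)$.
\item[(C)] (Magnus \cite[Section 5.5]{MKS}.) Let $F$ be free on
$(y_w)_{w\in T}$, and let $\ser T$ be the ring of power series in the
non-commuting variables $w\in T$. The ring homomorphism
$\Mag:\ZZ[F]\to\ser T$ given by $y_w\mapsto1+w$ is injective on $F$.
\end{itemize}

\section{Separation of braids}

This section has four parts. We first describe $V_d$ by means of the
fundamental group $K$ of a complement of hypersurfaces. Next we find free
groups on which $K$ acts, and then we extract functions of finite type from
these actions. In the last part we deduce Theorem~\ref{T1} and
Theorem~\ref{T2}(1).

\subsection{From the Vassiliev filtration to walls}

Write $M=U/\pi$, where $U$ is $\CC$ or the open unit disc, and $\pi$ acts
freely, properly and holomorphically. Choose a lift of $D$, and let
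$p_1,\dots,p_n$ be its points above $P_1,\dots,P_n$. We identify the symbol
$t_{i,j,\gamma}$ with the {\em wall}
$$
\{x\in U^n\;;\;x_i=\gamma x_j\}.
$$
The walls form a family as in (A), and the natural action of $H$ on $U^n$
permutes them transitively, according to (\ref{act}). Let $X_n$ be their
complement, based at $p=(p_1,\dots,p_n)$, and let $K=K_n=\pi_1(X_n)$. The
regular covering $X_n\to X_n/H=\Conf_n(M)/\Sigma_n$ gives an exact sequence
$$
1\longrightarrow K\longrightarrow B\stackrel{\varphi}{\longrightarrow}H
\longrightarrow1,
$$
where the lift of $b$ which starts at $p$ ends at $\varphi(b)p$. Lifting
paths, one sees that $\sigma_1^2$ is a meridian of $t_{1,2,1}$, and that
\begin{equation}\label{conj}
\text{if $m$ is a meridian of $w\in S$, then $bmb^{-1}$ is a meridian of
$\varphi(b)\cdot w$.}
\end{equation}
By (A), it follows that $K$ is the normal closure of $\sigma_1^2$ in $B$.

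Let $I$ be the augmentation ideal of $\ZZ[K]$. For each $h\in H$, choose any
$\tilde h\in\varphi^{-1}(h)$.

\begin{lemma}\label{VI}
One has $V_d=\bigoplus_{h\in H}I^d\,\tilde h$ for all $d\geq0$.
\end{lemma}

\begin{proof}
Isotope a singular braid so that its double points occur one at a time,
between adjacent strings in $D$. This shows that $V_d$ is spanned by the
products
$b_0(\sigma_{i_1}-\sigma_{i_1}^{-1})b_1\cdots
(\sigma_{i_d}-\sigma_{i_d}^{-1})b_d$ with $b_r\in B$. The $\sigma_i$ being
conjugate, $V_d=J^d$, where $J$ is the two-sided ideal generated by
$\sigma_1^2-1$. Since $K$ is the normal closure of $\sigma_1^2$, the ideal $J$
is the kernel of $\ZZ[B]\to\ZZ[H]$, that is, $J=I\,\ZZ[B]=\ZZ[B]\,I$. Hence
$V_d=I^d\,\ZZ[B]$, and $\ZZ[B]=\bigoplus_h\ZZ[K]\tilde h$ gives the result.
\end{proof}

\subsection{The free groups $F_i$}

The {\em level} of $t_{i,j,\gamma}$ is $\max(i,j)$. For $2\leq i\leq n$, let
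$S_i$ be the set of walls of level $i$. Since $\pi$ is infinite,
{\em each $S_i$ is infinite}. Projection onto the first $i$ coordinates
induces $\rho_i:K\to K_i=\pi_1(X_i)$. Note that $X_1=U$, so $K_1=1$. We denote
by $F_i$ the kernel of $K_i\to K_{i-1}$.

\begin{lemma}\label{free}
The group $F_i$ is free on a family $(y_w)_{w\in S_i}$, and the following
hold.
\begin{enumerate}
\item Conjugation by $K_i$ is trivial on $F_i/[F_i,F_i]$.
\item If $m\in K$ is a meridian of $w\in S_i$, then $\rho_l(m)=1$ for $l<i$,
and $\rho_i(m)\in y_w[F_i,F_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull the bundle (B) back to $X_{i-1}$. Its total space is covered by $X_i$, so
$X_i\to X_{i-1}$ is a fibration. The fiber is $U$ minus the closed discrete
set of points $\gamma p_j$, with $j<i$ and $\gamma\in\pi$. It is aspherical,
so $\pi_2(X_i)=0$ for all $i$, by induction. Therefore $F_i$ is the
fundamental group of the fiber. It is free on suitable positive loops $y_w$
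around the punctures, where $w=t_{i,j,\gamma}$ corresponds to $\gamma p_j$.

For this $w$, the winding number of the nowhere vanishing function
$x_i-\gamma x_j$ is a homomorphism $\omega_w:K_i\to\ZZ$. It takes the value
$1$ on $y_w$ and $0$ on the other generators of $F_i$. Thus the $\omega_w$ are
the coordinates of $F_i/[F_i,F_i]$. They are invariant under conjugation by
$K_i$, which proves (1).

The small disc defining $m$ meets no wall other than $w$. For $l<i$ it
therefore projects into $X_l$, so $\rho_l(m)=1$. In particular
$\rho_i(m)\in F_i$. For the same reason its coordinate $\omega_{w'}$ is $0$
for $w'\neq w$, while its coordinate $\omega_w$ is $1$. This proves (2).
\end{proof}

\subsection{Functions of finite type}

Functions $f:K\to\ZZ$ are always extended linearly to $\ZZ[K]$. We say that
$f$ has {\em type $d$} if $f(I^{d+1})=0$. Given $k_1,\dots,k_d\in K$ and
$A\subset\{1,\dots,d\}$, let $k_A$ be the product of the $k_r-1$, $r\in A$, in
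increasing order of $r$. The products $k_{\{1,\dots,d\}}$ span $I^d$ for
$d\geq1$.

\begin{lemma}\label{leibniz}
The pointwise product of functions $f_1,\dots,f_q$ on $K$ satisfies
$$
(f_1\cdots f_q)(k_{\{1,\dots,d\}})=
\sum_{A_1\cup\dots\cup A_q=\{1,\dots,d\}}f_1(k_{A_1})\cdots f_q(k_{A_q}).
$$
If each $f_s$ has type $d_s$, then the product has type $\sum d_s$, and for
$d=\sum d_s$ only the partitions with $|A_s|=d_s$ contribute to the sum.
\end{lemma}

\begin{proof}
The product is $(f_1\otimes\dots\otimes f_q)\circ\Delta$, where $\Delta$ is
the ring homomorphism given by $k\mapsto k\otimes\dots\otimes k$. Writing
$k=1+(k-1)$, we see that $\Delta(k-1)$ is the sum of the tensors having $k-1$
in a non-empty set of places and $1$ elsewhere. Multiplying these sums gives
the formula. The last assertions follow because a non-zero term requires
$|A_s|\leq d_s$ for all $s$.
\end{proof}

Let $K$ act on the ring $\ZZ[F_i]$ by $k\cdot a=\rho_i(k)\,a\,\rho_i(k)^{-1}$,
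and let $\fa$ be the augmentation ideal of this ring. By Lemma~\ref{free}(1),
the action is trivial on $\fa/\fa^2\simeq F_i/[F_i,F_i]$. As it is an action
by ring automorphisms, it is trivial on every $\fa^e/\fa^{e+1}$. In other
words,
\begin{equation}\label{unip}
I\cdot\fa^e\subset\fa^{e+1}.
\end{equation}
For $z\in S_i$ we define the linear map
$$
E_z:\ZZ[K]\longrightarrow\ser{S_i},\qquad
E_z(x)=\Mag\bigl(x\cdot(y_z-1)\bigr).
$$
The series in $\Mag(\fa^e)$ have no terms of degree less than $e$. So, by
(\ref{unip}), {\em the coefficient in $E_z$ of a word of length $d+1$ is a
function of type $d$.}

\begin{lemma}\label{detect}
If $k\in K$ and $k\neq1$, there is a function $f:K\to\ZZ$ of finite type with
$f(k)=0$ and $f(1)\neq0$.
\end{lemma}

\begin{proof}
Take the least $i$ such that $\rho_i(k)\neq1$. Then $i\geq2$ and
$\rho_i(k)\in F_i$. Choose $z\in S_i$ such that $y_z$ does not occur in the
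reduced word of $\rho_i(k)$. Then $k\cdot y_z\neq y_z$, so
$E_z(k)\neq E_z(1)$ by (C). Take a coefficient in which these series differ,
and subtract from it its value at $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1} and of Theorem~\ref{T2}(1)}

Let $b\neq c$ be braids. If $bc^{-1}\in K$, let $f$ be given by
Lemma~\ref{detect} for $k=bc^{-1}$. Otherwise let $f=1$. Put $v(kc)=f(k)$ for
$k\in K$, and $v=0$ outside $Kc$. By Lemma~\ref{VI}, with $c$ among the
$\tilde h$, this is a Vassiliev invariant, and $v(b)=0\neq v(c)$. This proves
Theorem~\ref{T1}.

For Theorem~\ref{T2}(1) it suffices, by Lemma~\ref{VI}, to show that a
non-zero $x\in\ZZ[K]$ lies outside some $I^d$. After multiplication by an
element of $K$, we have $x=c_0+c_1k_1+\dots+c_qk_q$ with $c_0\neq0$ and all
$k_s\neq1$. Let $f$ be the product of the functions which Lemma~\ref{detect}
associates with $k_1,\dots,k_q$. It has finite type by Lemma~\ref{leibniz},
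and $f(x)=c_0f(1)\neq0$. \qed

\section{The universal invariant}

There are three steps, one in each subsection. We define a surjection $\chi$
from $\A_n$ onto $\gr_I\ZZ[K]=\bigoplus_dI^d/I^{d+1}$. We show with the maps
$E_z$ that it is an isomorphism of free modules. We then construct $u$.

\subsection{The homomorphism $\chi:\A_n\to\gr_I\ZZ[K]$}

By Lemma~\ref{VI}, both $\gr_I\ZZ[K]$ and $V_0/V_1=\ZZ[H]$ are subalgebras of
$\gr_V\ZZ[B]$, and
\begin{equation}\label{grV}
V_d/V_{d+1}=\bigoplus_{h\in H}(I^d/I^{d+1})\,h.
\end{equation}
For $w\in S$, choose a meridian $m_w$, and let $\theta(w)$ be the class of
$m_w-1$ in $I/I^2\simeq K/[K,K]$. By (A), it does not depend on the choice,
and the $\theta(w)$ generate the algebra $\gr_I\ZZ[K]$. By (\ref{conj}),
\begin{equation}\label{equiv}
h\,\theta(w)\,h^{-1}=\theta(h\cdot w)\qquad(h\in H).
\end{equation}

\begin{lemma}\label{chi}
The map $\theta$ extends to a surjective homomorphism of graded algebras
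$\chi:\A_n\to\gr_I\ZZ[K]$.
\end{lemma}

\begin{proof}
We must check (\ref{rel}). Act on the first relation with
$\mu_j=\gamma$, $\mu_l=\delta$, and on the second with $\mu_j=\gamma$,
$\mu_k=\gamma\delta$, the other $\mu$'s being $1$. All labels become trivial.
After permuting the indices, (\ref{equiv}) leaves only
$$
[\theta_{12},\theta_{34}]=0\quad(n\geq4),\qquad
[\theta_{12},\theta_{13}+\theta_{23}]=0\quad(n\geq3),
$$
where $\theta_{ij}=\theta(t_{i,j,1})$. The braids $\sigma_1^2$, $\sigma_3^2$,
$\sigma_2\sigma_1^2\sigma_2^{-1}$ and $\sigma_2^2$ are meridians representing
$\theta_{12}$, $\theta_{34}$, $\theta_{13}$ and $\theta_{23}$. By Artin's
relations, $\sigma_1$ commutes with $\sigma_3$ and with
$\sigma_2\sigma_1^2\sigma_2=(\sigma_2\sigma_1^2\sigma_2^{-1})\,\sigma_2^2$.
Both equalities follow.
\end{proof}

\subsection{$\chi$ is an isomorphism}

A word over $S$ is {\em ordered} if it has the form $W=W_nW_{n-1}\cdots W_2$,
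where $W_i$ is a possibly empty word over $S_i$. The {\em weight} of a word is
the sum of the levels of its letters.

\begin{lemma}\label{span}
The ordered words span $\A_n$.
\end{lemma}

\begin{proof}
A word which is not ordered contains a factor $t't$, where $t=t_{i,j,\gamma}$
has level $i$ and $t'$ has lower level. If $t'$ does not involve $j$, then
$t't=tt'$. Otherwise $t'=t_{j,k,\delta}$ with $k<i$, and (\ref{rel}) gives
$t't=tt'+tt''-t''t$, where $t''=t_{i,k,\gamma\delta}$ has level $i$. Each
resulting word has either greater weight, or the same weight and fewer pairs
of letters out of order. The weight is bounded for a given length, so the
process stops.
\end{proof}

The next lemma says that a spare letter $z$ allows us to read words of its own
level.

\begin{lemma}\label{read}
Let $z\in S_i$, let $W$ be a word of length $e\geq0$ over $S_i$, and let $f$
be the coefficient of $Wz$ in $E_z$. Let $w_1,\dots,w_e\in S\setminus\{z\}$
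and $x=(m_{w_1}-1)\cdots(m_{w_e}-1)$.
\begin{enumerate}
\item If some $w_r$ has level greater than $i$, then $f(x)=0$.
\item If all $w_r$ have level $i$, then $f(x)$ is $1$ if $w_1\cdots w_e=W$,
and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\rho_i(m_{w_r})=1$ by Lemma~\ref{free}(2), so $x$ acts as
zero on $\ZZ[F_i]$.

Now let $w\in S_i$ and $y=\rho_i(m_w)$. By Lemma~\ref{free}(2),
$y\equiv y_w$ modulo $\fa^2$. Hence, for $a\in\fa^r$,
$$
(m_w-1)\cdot a=\bigl((y-1)a-a(y-1)\bigr)y^{-1}\equiv[y_w-1,a]
\pmod{\fa^{r+2}}.
$$
So, in the second case, the part of degree $e+1$ of $E_z(x)$ is
$[w_1,[w_2,\dots,[w_e,z]\dots]]$. No $w_r$ is equal to $z$, so the only term
of this bracket which ends in $z$ is $w_1\cdots w_ez$, with coefficient $1$.
\end{proof}

\begin{proposition}\label{iso}
The ordered words form a $\ZZ$-basis of $\A_n$, and $\chi$ is an isomorphism.
\end{proposition}

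\begin{proof}
By Lemmas \ref{chi} and \ref{span}, it is enough to show that the images of
the ordered words of length $d$ are linearly independent in $I^d/I^{d+1}$.
Suppose that
\begin{equation}\label{dep}
\sum_{W'\in\mathcal W}c_{W'}\,\chi(W')=0,
\end{equation}
where $\mathcal W$ is a finite non-empty set of such words and no $c_{W'}$ is
zero. Take $W=W_n\cdots W_2\in\mathcal W$ of least weight, and let $d_i$ be
the length of $W_i$. For each $i$, choose $z_i\in S_i$ occurring in no word of
$\mathcal W$, and let $f_i$ be the coefficient of $W_iz_i$ in $E_{z_i}$. Then
$f_i$ has type $d_i$. So $f=f_2\cdots f_n$ has type $d$, and it defines a
linear form on $I^d/I^{d+1}$.

Let $W'=w_1\cdots w_d\in\mathcal W$, and put $k_r=m_{w_r}$. By
Lemma~\ref{leibniz},
$$
f(\chi(W'))=\sum f_2(k_{A_2})\cdots f_n(k_{A_n}),
$$
summed over the partitions of $\{1,\dots,d\}$ with $|A_i|=d_i$. Consider a
non-zero term. By Lemma~\ref{read}(1), the letters indexed by $A_i$ have level
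at most $i$. The weight of $W'$ is thus at most $\sum_i i\,d_i$, which is the
weight of $W$. By minimality there is equality, so $A_i$ is exactly the set of
positions of the letters of level $i$, for every $i$. By Lemma~\ref{read}(2),
the term of this partition is $1$ if $W'_i=W_i$ for all $i$, and $0$
otherwise.

Hence $f(\chi(W))=1$, and $f(\chi(W'))=0$ for the other $W'\in\mathcal W$.
Applying $f$ to (\ref{dep}) gives $c_W=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}(2) and of Theorem~\ref{T3}}

Consider the map
$$
\Psi:\A_n\rtimes\ZZ[H]\longrightarrow\gr_V\ZZ[B],\qquad
\Psi(a\otimes h)=\chi(a)\,h.
$$
It is bijective by (\ref{grV}) and Proposition~\ref{iso}, and multiplicative
by (\ref{equiv}). In particular $V_d/V_{d+1}$ is free, with basis the elements
$\chi(W)h$, where $W$ is ordered of length $d$ and $h\in H$. This proves
Theorem~\ref{T2}(2).

Let $\ell:\A_n\to\ZZ[K]$ be the linear map which sends each ordered word
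$w_1\cdots w_d$ to $(m_{w_1}-1)\cdots(m_{w_d}-1)$. Let $x\in\ZZ[K]$. Since
$\chi$ is bijective, the conditions
$$
x-\ell(a_0+\dots+a_d)\in I^{d+1}\qquad(d=0,1,2,\dots)
$$
determine, one after another, unique elements $a_d\in\A_n$ homogeneous of
degree $d$. By uniqueness they depend linearly on $x$. We define $u$ on
$\ZZ[B]=\bigoplus_h\ZZ[K]\tilde h$ by
$$
u(x\tilde h)=\Bigl(\sum_{d\geq0}a_d\Bigr)\otimes h
\ \in\ \widehat\A_n\rtimes\ZZ[H].
$$
If $x\in I^d$, then $a_0=\dots=a_{d-1}=0$, and $\chi(a_d)$ is the class of
$x$. By Lemma~\ref{VI}, $u$ is therefore filtered, and $\gr u=\Psi^{-1}$ is an
isomorphism of graded algebras. This proves Theorem~\ref{T3}. \qed

\medskip
\noindent{\bf Remark.} The compactness of $M$ played no role. The same proof
applies to any connected oriented surface with infinite fundamental group,
after passing to its interior. The extension to compact surfaces with boundary
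was noted in \cite{BF}.

\end{document}
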